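\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\g{\mathfrak{g}}
\newcommand\h{\mathfrak{h}}
\newcommand\m{\mathfrak{m}}
\newcommand\n{\mathfrak{n}}
\newcommand\q{\mathfrak{q}}
\newcommand\s{\mathfrak{s}}
\newcommand\f{\mathfrak{f}}
\newcommand\fb{\mathfrak{b}}
\newcommand\fl{\mathfrak{l}}
\newcommand\ft{\mathfrak{t}}
\newcommand\fv{\mathfrak{v}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[A short proof of the converse to the Joyce construction]{Homogeneous hypercomplex structures: a short proof of the converse to the Joyce construction}
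\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that every invariant hypercomplex structure on a homogeneous space of a compact Lie group $G$ comes from the Joyce construction, and that a semisimple $G$ acting almost effectively has only simple factors of type $A_n$. The proof uses no metric, no structure constants and no case-by-case analysis.
\end{abstract}

\maketitle

\section{Introduction}

Two anticommuting integrable complex structures $I,J$ on a manifold generate, together with $K=IJ$, a sphere $\mathcal Q$ of complex structures, called a hypercomplex structure. We say that $\mathcal Q$ is invariant under a group if each of its elements is. A metric is hyper-Hermitian if every element of $\mathcal Q$ is orthogonal.

Invariant hypercomplex structures were found on compact Lie groups by Spindel, Sevrin, Troost and Van Proeyen \cite{SSTV}, and on their coset spaces by Joyce \cite{Joyce}. Bedulli, Gori and Podest\`a \cite{BGP} showed that Joyce's examples are the only ones admitting an invariant naturally reductive hyper-Hermitian metric, and deduced a restriction on semisimple groups by inspecting the simple Lie algebras. Dimitrov and Tsanov \cite{DT1,DT2} then removed the assumption on the metric, through a long analysis based on the combinatorics of what they call the stem of a root system. See \cite{BM} for a recent account and applications. Our purpose is to give a short proof of the result in its metric-free form, which contains the main theorem of \cite{BGP}.

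\begin{theorem}\label{main}
Let $M=G/L$, where $G$ is a compact connected Lie group acting almost effectively, and let $\mathcal Q$ be an invariant hypercomplex structure on $M$. Then
\begin{enumerate}
\item $\mathcal Q$ is given by the Joyce construction, for a suitable Cartan subalgebra of $\g^\C$ and a suitable system of positive roots;
\item if $G$ is semisimple, each simple ideal of $\g$ has type $A_n$ for some $n\ge2$.
\end{enumerate}
\end{theorem}

The idea is as follows. Let $\q\subset\g^\C$ be the subalgebra that defines $I$. The integrability of $J$ makes $J\colon\q\to\g^\C/\q$ a $1$-cocycle. The eigenvalues of a single element of $\q$ show that on all positive root spaces this cocycle equals $\ad\sigma$, for one vector $\sigma$ (Lemma \ref{inner}). The equation $J^2=-1$, applied to one highest root vector at a time, then determines $\sigma$ (Lemma \ref{cascade}), and Joyce's formulas can be read off. Part (2) is a count of ranks.

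Several ingredients are borrowed. The description of $\q$ is due to Wang \cite{Wang}, and we recall its proof by the normalizer argument of Tits \cite{Tits}. Cocycles with values in $\g^\C/\q$ are the infinitesimal deformations of $\q$ (see \cite{Ri}), and the eigenvalue argument is the familiar one by which a Lie algebra acts trivially on its cohomology (see \cite{HS}). The descent through highest roots, known as Kostant's cascade \cite{Ko}, is common to \cite{SSTV,Joyce,BGP,DT1,DT2}. The works \cite{BGP,DT1,DT2} also test integrability against the Cartan subalgebra, but they determine $J$ through its matrix entries in a root basis. The simplification here consists in replacing all these entries by the one vector $\sigma$.

When the metric assumed in \cite{BGP} exists, one also recovers the orthogonality obtained there.

\begin{proposition}\label{orth}
In the situation of Theorem \ref{main}, let $g$ be an invariant naturally reductive hyper-Hermitian metric. Then the Joyce decomposition \eqref{Jd} of the tangent space is $g$-orthogonal.
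\end{proposition}

{\sc Notation}. We fix an $\Ad(G)$-invariant inner product on $\g$ and identify $\m=\fl^\perp$ with the tangent space at $eL$. The group $L$ need not be connected. A bar denotes conjugation of $\g^\C$ with respect to $\g$. If $\h\subset\g$ is maximal abelian, $R$ is the root system of $(\g^\C,\h^\C)$; roots are real on $i\h$. The coroots $H_\alpha\in i\h$ and root vectors $E_\alpha\in\g_\alpha$ satisfy
\[
\alpha(H_\alpha)=2,\qquad [E_\alpha,E_{-\alpha}]=H_\alpha,\qquad \overline{E_\alpha}=-E_{-\alpha}.
\]

\section{Preliminaries}

\subsection{Invariant complex structures}
We regard an invariant complex structure $I$ as an $\Ad(L)$-invariant endomorphism of $\m$, extended by zero on $\fl$ and then $\C$-linearly. Its integrability means that
\begin{equation}\label{N}
[IX,IY]_\m-[X,Y]_\m-I[IX,Y]-I[X,IY]=0\qquad(X,Y\in\m),
\end{equation}
or equivalently that $\q=\fl^\C\oplus\m^{1,0}$ is a subalgebra \cite[Ch.~X, \S6]{KN}. Here $\m^{1,0}$ and $\m^{0,1}$ are the eigenspaces of $I$ for $i$ and $-i$. For $X\in\m^\C$ we write $X^{1,0}=\frac12(X-iIX)$ and $X^{0,1}=\frac12(X+iIX)$.

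\begin{lemma}[Wang]\label{wang}
There are a maximal abelian subalgebra $\h\subset\g$ normalizing $\q$ and $\fl$, and a positive system $R^+$, with the following properties.
\begin{itemize}
\item[(a)] $\h=(\h\cap\fl)\oplus\ft$, where $\ft=\h\cap\m$ is $I$-invariant.
\item[(b)] Some $A\in\h^\C\cap\q$ satisfies $\operatorname{Re}\alpha(A)>0$ for all $\alpha\in R^+$.
\item[(c)] $\g_\alpha\subset\q$ for all $\alpha\in R^+$. If $R_\fl=\{\alpha\in R:\g_\alpha\subset\fl^\C\}$ and $P=R^+\setminus R_\fl$, then
\[
\m^{1,0}=\ft^{1,0}\oplus\n^+,\qquad \m^{0,1}=\ft^{0,1}\oplus\n^-,\qquad\text{where }\ \n^\pm=\bigoplus_{\alpha\in P}\g_{\pm\alpha}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let the adjoint group of $\g^\C$ act on the Grassmannian of $\g^\C$. Since $\g+\q=\g^\C$, the compact $G$-orbit of the point $\q$ is open in the connected complex orbit. So the two orbits agree and form a projective variety. By Borel's fixed point theorem, a Borel subgroup fixes a point of this variety. After conjugating by $G$, we obtain $\h$ and $R^+$ such that $\h^\C\oplus\bigoplus_{\alpha\in R^+}\g_\alpha$ normalizes $\q$.

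Then $\h$ normalizes $\fl=\q\cap\g$, hence $\m$, $\m^{1,0}=\q\cap\m^\C$ and $\m^{0,1}$. So each of $\fl^\C,\m^{1,0},\m^{0,1}$ is the sum of a subspace of $\h^\C$ and some root spaces, which gives (a). For (b) take $A=H-iIH$, with $H\in i\h$ in the open positive chamber. Finally $\g_\alpha=[\g_\alpha,A]\subset\q$ for $\alpha\in R^+$, and (c) follows by conjugation.
\end{proof}

\subsection{Hypercomplex structures}
Let $J$ be a second invariant complex structure, anticommuting with $I$. Then $J$ kills $\fl$ and exchanges $\m^{1,0}$ with $\m^{0,1}$. From now on $\equiv$ denotes congruence modulo $\q$. We shall use the integrability of $J$ only in the following form.

\begin{lemma}\label{cocycle}
For all $X,Y\in\q$ we have $J[X,Y]\equiv[JX,Y]+[X,JY]$.
\end{lemma}

\begin{proof}
If $X$ or $Y$ lies in $\fl^\C$, this is the $\ad(\fl)$-invariance of $J$. For $X,Y\in\m^{1,0}$, write \eqref{N} for $J$ and apply $J$ to it:
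\[
J[X,Y]=[JX,Y]_\m+[X,JY]_\m+J[JX,JY].
\]
The last term lies in $\q$, because $[JX,JY]\in\bar\q$ and $J\bar\q\subset\q$.
\end{proof}

\subsection{The Joyce construction}\label{Jcon}
Fix $\h$ and $R^+$, and put $R_0=R$. For $j=1,\dots,k$, let $\theta_j$ be the highest root of an irreducible component of $R_{j-1}$, and set
\[
H_j=H_{\theta_j},\qquad R_j=\{\alpha\in R_{j-1}:\alpha(H_j)=0\},\qquad R_j^+=R_j\cap R^+.
\]
We call $\theta_1,\dots,\theta_k$ a \emph{cascade}; it may stop at any stage $k\ge0$. A standard property of highest roots \cite[Ch.~VI, \S1.8, Prop.~25]{Bou} is that
\begin{equation}\label{high}
\alpha(H_j)\in\{0,1\}\qquad\text{for all }\alpha\in R_{j-1}^+\setminus\{\theta_j\}.
\end{equation}
Since $R_{j-1}$ is the intersection of $R$ with a linear subspace, this gives:
\begin{itemize}
\item[(H1)] if $\alpha,\beta\in R_{j-1}$ and $(\alpha-\beta)(H_j)>0$, then $\alpha-\beta$ is a positive root or not a root;
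\item[(H2)] if $\alpha\in R_j$, then $[E_{\pm\theta_j},E_\alpha]=0$.
\end{itemize}

Let $\s_j\cong\mathfrak{su}(2)$ be the real span of
\[
X_j=iH_j,\qquad Y_j=E_{-\theta_j}-E_{\theta_j},\qquad Z_j=\tfrac12[X_j,Y_j]=-i(E_{\theta_j}+E_{-\theta_j}).
\]
Let $\fb_k$ be the centralizer of $\s_1+\dots+\s_k$ in $\g$, and define $\f_j\subset\g$ by the second formula below:
\[
\fb_k^\C=\bigcap_{j=1}^k\ker\theta_j\ \oplus\bigoplus_{\alpha\in R_k}\g_\alpha,\qquad
\f_j^\C=\bigoplus_{\alpha\in R_{j-1},\ \alpha(H_j)=\pm1}\g_\alpha .
\]
Then $\g=\fb_k\oplus\bigoplus_j(\s_j\oplus\f_j)$, orthogonally.

Joyce takes an isotropy algebra with $[\fb_k,\fb_k]\subset\fl\subset\fb_k$, and a splitting $\fb_k\cap\m=\fv\oplus\R u_1\oplus\dots\oplus\R u_k$ with all $u_j\neq0$ and $\dim\fv$ divisible by $4$. Thus
\begin{equation}\label{Jd}
\m=\fv\oplus\bigoplus_{j=1}^k(\R u_j\oplus\s_j\oplus\f_j).
\end{equation}
His hypercomplex structures are defined by three rules (see \cite{Joyce} or \cite[\S2.3]{BM}):
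\begin{itemize}
\item[(J1)] $Iu_j=X_j$, $Ju_j=Y_j$, $Ku_j=Z_j$, so that $\R u_j\oplus\s_j\cong\mathbb H$;
\item[(J2)] on $\f_j$ one has $I=\ad X_j$ and $J=\ad Y_j$, hence $K=\ad Z_j$;
\item[(J3)] on $\fv$, the pair $I,J$ is an arbitrary linear hypercomplex structure.
\end{itemize}

\section{Proof of the main results}

\subsection{Proof of Theorem \ref{main}, part (1)}
Choose anticommuting $I,J\in\mathcal Q$ and apply Lemma \ref{wang} to $I$.

\begin{lemma}\label{inner}
There is a vector $\sigma=\sum_{\beta\in P}c_\beta E_{-\beta}$ such that
\begin{align}
JE_\alpha&\equiv[\sigma,E_\alpha]&&\text{for all }\alpha\in R^+,\label{JE}\\
JH&\in\sum_{\beta\in P}c_\beta\,\beta(H)E_{-\beta}+\ft^{0,1}&&\text{for all }H\in\h^\C\cap\q.\label{JH}
\end{align}
\end{lemma}

\begin{proof}
We have $JA\in\ft^{0,1}\oplus\n^-$, and $\ad A$ is invertible on $\n^-$. So we can choose $\sigma\in\n^-$ such that $D=J-\ad\sigma$ sends $A$ into $\ft^{0,1}$. Since $\ad\sigma$ is a derivation and $\h$ normalizes $\q$, Lemma \ref{cocycle} gives
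\[
D[A,Y]\equiv[DA,Y]+[A,DY]\equiv[A,DY]\qquad(Y\in\q).
\]
Thus $D\colon\q\to\g^\C/\q\cong\ft^{0,1}\oplus\n^-$ commutes with $\ad A$. On the target, $\ad A$ vanishes on $\ft^{0,1}$ and its eigenvalues on $\n^-$ have negative real part. As $\operatorname{Re}\alpha(A)>0$ for $\alpha\in R^+$, we get $DE_\alpha\equiv0$, which is \eqref{JE}. If $H\in\h^\C\cap\q$, then $[A,H]=0$ and $DH\in\m^{0,1}$, so $DH\in\ft^{0,1}$. This is \eqref{JH}.
\end{proof}

Let $S=\{\beta\in P:c_\beta\ne0\}$. Since $J\fl=0$, formula \eqref{JH} shows that every $\beta\in S$ vanishes on $\h\cap\fl$. In particular
\begin{equation}\label{perp}
H_\beta\in i\ft\quad\text{and}\quad\alpha(H_\beta)=0\qquad(\beta\in S,\ \alpha\in R_\fl).
\end{equation}

\begin{lemma}\label{cascade}
The elements of $S$ form a cascade $\theta_1,\dots,\theta_k$ with $R_k=R_\fl$. The vectors $E_{\pm\theta_j}$ can be normalized so that, for all $j,r$,
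\[
\sigma=E_{-\theta_1}+\dots+E_{-\theta_k},\qquad JE_{\theta_j}=-H_j^{0,1},\qquad\theta_r(IH_j)=0.
\]
\end{lemma}

\begin{proof}
Suppose that we have a cascade $\theta_1,\dots,\theta_{j-1}$ in $S$ whose complement in $S$ lies in $R_{j-1}$. For $j=1$ this asks nothing. If $R_{j-1}$ meets $P$, let $\theta$ be a root of greatest height in $R_{j-1}\cap P$. If $\theta+\alpha$ were a root for some $\alpha\in R_{j-1}^+$, it would lie in $R_\fl$, and then $\g_{-\theta}=[\g_{-\theta-\alpha},\g_\alpha]\subset\q$, contrary to $\theta\in P$. So $\theta$ is the highest root of a component of $R_{j-1}$. Put $\theta_j=\theta$ and $c=c_\theta$.

For $\beta\in S\setminus\{\theta\}$ we have $[E_{-\beta},E_\theta]\in\q$. This follows from (H2) if $\beta$ is one of $\theta_1,\dots,\theta_{j-1}$, and from \eqref{high} and (H1) otherwise. Hence \eqref{JE} reads $JE_\theta\equiv-cH_j$. But $JE_\theta$ is a nonzero element of $\m^{0,1}$. So $c\neq0$, that is $\theta\in S$, and by \eqref{perp}
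\[
JE_\theta=-c\,H_j^{0,1}.
\]
Conjugating and applying $J$, we get $\bar c\,JH_j^{1,0}=E_{-\theta}$. Comparison with \eqref{JH} gives
\[
|c|^2\,\theta(H_j^{1,0})=1,\qquad\beta(H_j^{1,0})=0\quad\text{for all }\beta\in S\setminus\{\theta\}.
\]
For any root $\beta$, the real and imaginary parts of $2\beta(H_j^{1,0})$ are $\beta(H_j)$ and $-\beta(IH_j)$. Therefore $|c|=1$, every root in $S$ vanishes on $IH_j$, and every root in $S\setminus\{\theta\}$ vanishes on $H_j$. The last fact is the induction hypothesis for the next step. Replacing $E_\theta,E_{-\theta}$ by $\bar cE_\theta,cE_{-\theta}$, we may assume $c=1$.

The process stops when $R_k\cap P=\emptyset$. Then $S=\{\theta_1,\dots,\theta_k\}$ and $R_k\subset R_\fl$. The opposite inclusion follows from \eqref{perp}.
\end{proof}

We now read off Joyce's data. Since $R_k=R_\fl$ and the $\theta_j$ vanish on $\h\cap\fl$, we have $[\fb_k,\fb_k]\subset\fl\subset\fb_k$ and $\fb_k\cap\m=\ft\cap\bigcap_j\ker\theta_j$. Set
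\[
u_j=-IX_j,\qquad\fv=\{H\in\ft:\theta_j(H)=\theta_j(IH)=0\text{ for all }j\}.
\]
Then $\theta_r(u_j)=0$ by Lemma \ref{cascade}, while $\theta_r(Iu_j)=2i\delta_{rj}$. Hence $\fb_k\cap\m=\fv\oplus\R u_1\oplus\dots\oplus\R u_k$. It remains to check the three rules.

\smallskip
(J1) By definition $Iu_j=X_j$. Lemma \ref{cascade} and conjugation give
\[
JY_j=H_j^{0,1}-H_j^{1,0}=IX_j=-u_j.
\]
So $Ju_j=Y_j$, and $Ku_j=IY_j=Z_j$ because $\theta_j\in P$.

\smallskip
(J2) Let $\alpha\in R_{j-1}$ with $\alpha(H_j)=1$. Every such root is positive and not in $R_k=R_\fl$, so it lies in $P$. Thus $IE_\alpha=iE_\alpha=[X_j,E_\alpha]$. By \eqref{JE},
\[
JE_\alpha\equiv\sum_{r=1}^k[E_{-\theta_r},E_\alpha].
\]
The terms with $r<j$ vanish by (H2), and those with $r>j$ lie in $\q$ by (H1). The term with $r=j$ lies in $\m^{0,1}$, since $\theta_j-\alpha$ is again a root of $R_{j-1}$ with value $1$ on $H_j$. Hence $JE_\alpha=[E_{-\theta_j},E_\alpha]=[Y_j,E_\alpha]$. The formulas for $E_{-\alpha}$ follow by conjugation.

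\smallskip
(J3) For $H\in\ft$, formula \eqref{JH} shows that $JH\in\ft$ if and only if $\theta_j(H^{1,0})=0$ for all $j$, that is, if and only if $H\in\fv$. So $\fv=\ft\cap J\ft$, which is invariant under $I$ and $J$. \qed

\subsection{Proof of Theorem \ref{main}, part (2)}
By \eqref{high}, the simple roots of $R_j$ are the simple roots of $R_{j-1}$ that vanish on $H_j$. So $d_j=\rk R_{j-1}-\rk R_j$ is the number of simple roots of $R_{j-1}$ that are positive on $H_j$. Each of these occurs in $\theta_j$, and $\theta_j(H_j)=2$, so $d_j\le2$.

If $d_j=2$, join these two simple roots by a path in the Dynkin diagram. The sum of the simple roots on the path is a root \cite[Ch.~VI, \S1.6]{Bou} with value $2$ on $H_j$, so it equals $\theta_j$. The diagram of the component of $\theta_j$ is therefore this path. It has no multiple edge, since a multiple edge yields a root with a coefficient larger than $1$. Thus the component has type $A_n$ with $n\ge2$.

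Now let $\g$ be semisimple. The $2k$ vectors $X_j,u_j\in\ft$ are linearly independent, and $\h\cap\fl$ contains $iH_\alpha$ for all $\alpha\in R_k$. Hence
\[
2k\le\dim\ft\le\rk R-\rk R_k=d_1+\dots+d_k\le2k,
\]
and every $d_j$ equals $2$. Since the action is almost effective, no component $C$ of $R$ lies in $R_\fl=R_k$, so $C$ contains some $\theta_j$. For the first such $j$, $C$ is a component of $R_{j-1}$, and therefore has type $A_n$ with $n\ge2$. \qed

\subsection{Proof of Proposition \ref{orth}}
Natural reductivity means that, for some $\Ad(L)$-invariant complement $\m'$ of $\fl$, the maps $Y\mapsto[X,Y]_{\m'}$ with $X\in\m'$ are $g$-skew on $\m'$. The same is true for $X\in\fl$. So if $X\in\g$ normalizes $\fl$, then $\ad X$ is $g$-skew on $\m'\cong\g/\fl\cong\m$.

Taking $X\in\h$, we see that $\ft$ and the planes $\g\cap(\g_\alpha\oplus\g_{-\alpha})$, $\alpha\in P$, are mutually $g$-orthogonal. Taking $X=Y_j$, we get
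\[
2g(X_j,H)=g([Y_j,Z_j],H)=-g(Z_j,[Y_j,H])=0\qquad(H\in\ft\cap\ker\theta_j).
\]
Thus $X_j$ is orthogonal to $\fv$, to every $u_r$, and to $X_r$ for $r\ne j$. Applying $I$, we find that $u_j$ is orthogonal to $\fv$ and to $u_r$ for $r\ne j$. \qed

\begin{remark}
The summary of the Joyce construction in \cite{BGP} takes the $u_j$ orthogonal for the Killing form, while the proof there produces vectors orthogonal for $g$, as above. The two conditions agree when $g$ is induced by the Killing form. In general only the second can be required.

For example, on $SU(3)\times SU(3)$ let $g=-\mathcal B_1-2\mathcal B_2$, where $\mathcal B_1,\mathcal B_2$ are the Killing forms of the factors. Let $z_j$ be a $g$-unit vector of $\fb_2$ in the $j$-th factor. Choose $u_1$ and $u_2$ proportional to $z_1+z_2$ and $z_1-z_2$, with $g(u_j,u_j)=g(X_j,X_j)$. The bi-invariant metric $g$ is hyper-Hermitian for the resulting Joyce structure, but $u_1,u_2$ are not Killing-orthogonal. No other presentation changes this pair: here $I$ determines $\h$ and $R^+$, hence the vectors $X_j$ and $u_j=-IX_j$ up to order.
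\end{remark}

\end{document}
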